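\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsthm,hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\trans}{^\top}
\newcommand{\dunion}{\mathbin{\dot\cup}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\vspan}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mat}{\operatorname{Mat}_n(\mathbb{R})}
\newcommand{\msym}{\operatorname{Sym}_n(\mathbb{R})}
\newcommand{\mskew}{\operatorname{Skew}_n(\mathbb{R})}
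\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}

\title{A nearest point proof of the Matrix Liberation Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Matrix Liberation Lemma gives a condition under which prescribed zero entries of a real symmetric matrix can be made nonzero without changing its spectrum or its rank. We give a short, self-contained proof of the set version of the lemma, due to Lin, Oblak, and \v{S}migoc, for the strong spectral property and the strong Arnold property at once. The required matrix is obtained by minimizing one explicit function, and two derivatives in one variable determine its pattern. No implicit or inverse function theorem is used. The vector version of Barrett et al.\ and the Supergraph Lemma follow as corollaries.
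\end{abstract}

\noindent{\bf Keywords:} Symmetric matrix; Inverse eigenvalue problem; Strong spectral property; Strong Arnold property; Matrix Liberation Lemma.

\medskip

\noindent{\bf AMS subject classifications:} 05C50, 15A18, 15A29, 65F18.

\section{Introduction}

For a simple graph $G$ on the vertices $1,\ldots,n$, let $\mptn(G)$ consist of the real symmetric matrices of order $n$ whose nonzero off-diagonal entries lie exactly on the edges of $G$. The \emph{inverse eigenvalue problem of a graph} asks which spectra occur in $\mptn(G)$.

A common way to realize a spectrum is to realize it for a sparser graph first and then to perturb the matrix. If the matrix has the strong spectral property, the Supergraph Lemma \cite{gSAP} allows any set of edges to be added. Without that property, certain sets of edges can still be added, by the Matrix Liberation Lemma of Barrett et al.~\cite{IEPG2}. Its hypothesis concerns a vector in the column space of a verification matrix. Lin, Oblak, and \v{S}migoc \cite{LOS} replaced the vector by a condition on the set of new edges. Their main result \cite[Lemma~2.2]{LOS} is stated below as Theorem~\ref{thm:main}.

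Two routes to this result appear in \cite{LOS}. The detailed proof describes the supports of vectors in a column space and then invokes the lemma of \cite{IEPG2}. The outline in \cite[Remark~2.4]{LOS} adds one edge at a time by an extended Supergraph Lemma \cite[Theorem~3.4]{block}, which rests on the implicit function theorem for transversally intersecting manifolds. Fallat, Hall, Lin, and Shader \cite{bifur} developed a more direct approach to strong properties through the inverse function theorem. Recent supergraph results \cite{Lap,symp} follow that approach, and Cheung and Shader \cite{SSVP} use a refinement of the inverse function theorem to prove a liberation theorem for singular values.

In Section~\ref{sec:main} we replace both the reduction and the perturbation theorem behind it by a single minimization. We put $\pm t$ in each entry to be liberated, and look for a matrix with the right spectrum that is closest to one of the resulting matrices, with a penalty on the entries that must stay zero. If an entry to be liberated were zero at the minimum, two choices of signs would tie. The hypothesis of the theorem rules out such a tie.

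Several ingredients are borrowed. Least squares problems over cospectral matrices, and the commutator that gives their gradient, were studied by Brockett \cite{Brockett} and by Chu and Driessel \cite{CD}. Using a penalty in place of the implicit function theorem is familiar from elementary proofs of the Lagrange multiplier rule \cite{McShane,BP}, and enforcing a constraint exactly by an unsquared penalty is classical \cite{Zangwill}. Our contribution is the minimization over the signs and the argument from the tie, which we have not seen in the literature on strong properties.

\subsection{Notation and terminology}

We write $\mat$, $\msym$, and $\mskew$ for the spaces of all, symmetric, and skew-symmetric real matrices of order $n$. They carry the inner product $\inp{A}{B}=\tr(A\trans B)$ and its norm $\|\cdot\|$. The zero matrix is $O$, the commutator $AB-BA$ is $[A,B]$, and $\spec(A)$ is the multiset of eigenvalues of $A$. The support $\supp(\bx)$ of a vector is the set of indices of its nonzero entries.

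The complement of $G$ is $\overline G$, and $G+\beta$ is obtained from $G$ by adding the edges in $\beta\subseteq E(\overline G)$. For a pair $e=\{i,j\}$ of distinct vertices, $X^e$ has ones in positions $(i,j)$ and $(j,i)$ and zeros elsewhere. For a set $\gamma$ of such pairs, let
\[\cV_\gamma:=\vspan\{X^e\colon e\in\gamma\}.\]

\subsection{Preliminaries}

We need only the definitions of the strong properties; see \cite{gSAP} and \cite[Definition~3.2]{block}.

\begin{definition}
Let $A\in\mptn(G)$ and let $H$ be a spanning supergraph of $G$. Then $A$ has the \emph{strong spectral property (SSP) with respect to $H$} if $[A,X]\ne O$ for every nonzero $X\in\cV_{E(\overline H)}$. It has the \emph{strong Arnold property (SAP) with respect to $H$} if $AX\neq O$ for every such $X$. When $H=G$, we simply say that $A$ has the SSP or the SAP.
\end{definition}

To treat the two properties together, we fix $A$ and use the following notation, where $C,Z\in\msym$.
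\[
\begin{array}{c|c|c|c}
 & \cM & \cK & \Phi_C(Z)\\ \hline
\text{SSP} & \{C\in\msym\colon \spec(C)=\spec(A)\} & \mskew & [C,Z]\\
\text{SAP} & \{C\in\msym\colon \rank(C)\le\rank(A)\} & \mat & 2CZ
\end{array}
\]
In both cases $\cM$ is closed, being defined by polynomial equations, and $\Phi_C$ is a linear map from $\msym$ to $\cK$. The strong property of $A$ with respect to $H$ says that $\Phi_A$ is injective on $\cV_{E(\overline H)}$.

\section{Liberation of a matrix}
\label{sec:main}

We first recall the central definition of \cite{LOS} and state the theorem to be proved.

\begin{definition}\cite[Definition~2.1]{LOS}
Let $A\in\mptn(G)$. A nonempty set $\beta\subseteq E(\overline G)$ is an \emph{SSP liberation set} (an \emph{SAP liberation set}, respectively) of $A$ if, for each $e\in\beta$, the matrix $A$ has the SSP (the SAP, respectively) with respect to $G+(\beta\setminus\{e\})$.
\end{definition}

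\begin{theorem}[Matrix Liberation Lemma, set version \cite{LOS}]
\label{thm:main}
Let $\beta$ be an SSP (an SAP, respectively) liberation set of $A\in\mptn(G)$, and let $\epsilon>0$. Then some $A'\in\mptn(G+\beta)$ with $\|A'-A\|<\epsilon$ has the SSP and the same spectrum as $A$ (the SAP and the same rank as $A$, respectively).
\end{theorem}

The proof uses one standard computation, which also underlies \cite[Theorem~27]{gSAP} and \cite[Section~3]{bifur}.

\begin{lemma}
\label{lem:curve}
Let $C\in\cM$ and $K\in\cK$. The curve $C(s)=\exp(sK)\trans C\exp(sK)$, $s\in\mathbb{R}$, lies in $\cM$, and its derivative $D$ at $s=0$ satisfies
\begin{equation}
\label{eq:adjoint}
\inp{Z}{D}=\inp{\Phi_C(Z)}{K}\quad\text{for all }Z\in\msym.
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\exp(sK)$ is invertible, and it is orthogonal if $K$ is skew-symmetric, so $C(s)\in\cM$. From $D=K\trans C+CK$ we get $\inp{Z}{D}=\inp{2CZ}{K}$. If $K$ is skew-symmetric, we may replace $2CZ$ here by its skew-symmetric part, which is $[C,Z]$.
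\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=E(\overline G)\setminus\beta$. By hypothesis, $\Phi_A$ is injective on $\cV_{\alpha\cup\{e\}}$ for each $e\in\beta$. Choose $0<\delta<\epsilon$ so that all $C,Y\in\msym$ with $\|C-A\|\le\delta$ and $\|Y\|\le\delta$ satisfy:
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a} $C$ is nonzero on every edge of $G$, and $\rank(C)\ge\rank(A)$;
\item\label{b} $\Phi_C(X+Y)\ne O$ for every $X\in\bigcup_{e\in\beta}\cV_{\alpha\cup\{e\}}$ with $\|X\|=1$.
\end{enumerate}
This is possible by continuity: nonzero entries and minors of $A$ stay nonzero near $A$, and the matrices $X$ in \ref{b} form a compact set on which $\Phi_A$ has no zero. With $Y=O$, condition \ref{b} says that $\Phi_C$ is injective on each $\cV_{\alpha\cup\{e\}}$, and hence on $\cV_\alpha$.

Let $\cT$ be the set of the $2^{|\beta|}$ matrices $A+\sum_{e\in\beta}\pm tX^e$, with $t>0$ chosen so that they are at distance $\delta/2$ from $A$. Let $P$ be the orthogonal projection of $\msym$ onto $\cV_\alpha$; it keeps the entries on $\alpha$ and erases the others. Choose $(C,T)\in\cM\times\cT$ to minimize
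\[
f(C,T)=\|P(C)\|+\tfrac12\|C-T\|^2 .
\]
The minimum exists since $\cM$ is closed, $\cT$ is finite, and $f\to\infty$ as $\|C\|\to\infty$. From $f(C,T)\le f(A,T)$ and $P(A)=O$ we get $\|C-T\|\le\delta/2$. Hence $\|C-A\|\le\delta$, and \ref{a} and \ref{b} apply to $C$. We show that $A'=C$ is as required.

\medskip
\emph{Step 1: $C$ vanishes on $\alpha$.} Otherwise $f(\cdot,T)$ is differentiable at $C$, with gradient
\[Z=\frac{P(C)}{\|P(C)\|}+(C-T).\]
By \ref{b}, the matrix $K=\Phi_C(Z)$ is nonzero. Along the curve of Lemma~\ref{lem:curve}, the derivative of $f(C(s),T)$ at $s=0$ is $\inp{Z}{D}=\|K\|^2\ne0$. This contradicts minimality.

\medskip
\emph{Step 2: $C$ is nonzero on every $e\in\beta$.} Suppose that $C$ is zero on $e\in\beta$. Let $T'\in\cT$ be obtained from $T$ by changing the sign on $e$. Then $\|C-T'\|=\|C-T\|$, so $(C,T')$ also minimizes $f$.

Let $K\in\cK$ be the component of $\Phi_C(X^e)$ orthogonal to the subspace $\Phi_C(\cV_\alpha)$. It is nonzero, as $\Phi_C$ is injective on $\cV_{\alpha\cup\{e\}}$. For the curve of Lemma~\ref{lem:curve} with this $K$, equation \eqref{eq:adjoint} gives
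\[P(D)=O\quad\text{and}\quad\inp{X^e}{D}=\|K\|^2\neq0.\]
Since also $P(C)=O$, we have $\|P(C(s))\|=o(|s|)$. So $f(C(s),T)$ and $f(C(s),T')$ are differentiable at their minimum $s=0$, and
\[\inp{C-T}{D}=0=\inp{C-T'}{D}.\]
As $T-T'=\pm2tX^e$, subtracting gives $\inp{X^e}{D}=0$, a contradiction.

\medskip
By \ref{a} and the two steps, $C\in\mptn(G+\beta)$. It has the SSP (the SAP, respectively) because $\Phi_C$ is injective on $\cV_\alpha$. Finally, $C\in\cM$ and \ref{a} show that $C$ has the same spectrum (rank, respectively) as $A$.
\end{proof}

The next example shows why the minimum has to be taken over the signs as well.

\begin{example}
Let $\bu=\frac1{\sqrt2}(1,-1,0)\trans$ and
\[A=2(I-\bu\bu\trans)=\begin{pmatrix}1&1&0\\1&1&0\\0&0&2\end{pmatrix}\in\mptn(K_2\dunion K_1).\]
Neither $X^{\{1,3\}}$ nor $X^{\{2,3\}}$ commutes with $A$, so $\beta=\{\{1,3\},\{2,3\}\}$ is an SSP liberation set, and $\alpha=\emptyset$. The set $\cM$ consists of the matrices $C=2(I-\bv\bv\trans)$ with $\bv$ a unit vector, and $f(C,T)=2\bv\trans T\bv$ up to an additive constant. So we are looking for the least eigenvalue of a matrix in $\cT$.

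Let $0<t<1$. If the two signs in $T$ agree, its least eigenvalue is $0$, with eigenvector $\bu$. The nearest point of $\cM$ is then $A$ itself, and no entry is liberated. If the signs differ, the least eigenvalue is $1-\sqrt{1+2t^2}<0$, with an eigenvector $(a,-a,b)\trans$ where $ab\ne0$. The minimum of $f$ is therefore attained with opposite signs, at a matrix in $\mptn(K_3)$.
\end{example}

The proof used no earlier perturbation result, so we can now deduce two of them.

\begin{corollary}[Supergraph Lemma \cite{gSAP}]
Suppose $A\in\mptn(G)$ has the SSP (the SAP, respectively). Then the conclusion of Theorem~\ref{thm:main} holds for every $\beta\subseteq E(\overline G)$.
\end{corollary}

\begin{proof}
If $\beta=\emptyset$, take $A'=A$. Otherwise $\beta$ is a liberation set, since $\Phi_A$ is injective on all of $\cV_{E(\overline G)}$.
\end{proof}

The SSP \emph{verification matrix} of $A\in\mptn(G)$ has a row for each $e\in E(\overline G)$, listing the entries of $[A,X^e]$ above the diagonal. In the SAP verification matrix, this row lists all entries of $AX^e$. In either case, $\Phi_A$ is injective on $\cV_\gamma$ exactly when the rows indexed by $\gamma$ are linearly independent.

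\begin{corollary}[Matrix Liberation Lemma, vector version \cite{IEPG2}]
\label{cor:vector}
Let $\Psi$ be the SSP (the SAP, respectively) verification matrix of $A\in\mptn(G)$, and let $\beta=\supp(\Psi\by)$ for some vector $\by$. If $A$ has the SSP (the SAP, respectively) with respect to $G+\beta$, then the conclusion of Theorem~\ref{thm:main} holds for $\beta$.
\end{corollary}

\begin{proof}
Again we may assume $\beta\neq\emptyset$. The rows of $\Psi$ indexed by $\alpha=E(\overline G)\setminus\beta$ are independent and orthogonal to $\by$. The row of any $e\in\beta$ is not orthogonal to $\by$, so the rows indexed by $\alpha\cup\{e\}$ are independent. Thus $\beta$ is a liberation set.
\end{proof}

\begin{remark}
The last proof is one direction of the equivalence of the two hypotheses, established in \cite[Proposition~2.6]{LOS}. For the other direction, let $\beta$ be a liberation set and let $W$ be the orthogonal complement of the rows indexed by $\alpha$. For each $e\in\beta$, the vectors of $W$ orthogonal to the row of $e$ form a proper subspace of $W$. Any $\by\in W$ outside these finitely many subspaces has $\supp(\Psi\by)=\beta$. Our proof of Theorem~\ref{thm:main} needs neither direction.
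\end{remark}

\section{Conclusion}

The matrix promised by the Matrix Liberation Lemma can be taken to be a minimizer of one explicit function. This removes the verification matrix, the choice of a generic vector, and the edge-by-edge perturbation from the proof. It also removes manifolds and the implicit and inverse function theorems: the analysis that remains is compactness and the vanishing of a derivative at a minimum. The spectrum and the rank enter essentially only through Lemma~\ref{lem:curve}, so it is natural to try the same argument for other strong properties, such as those in \cite{Lap,SSVP,symp}.

\end{document}
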